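\documentclass[a4paper,parskip=half*]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{mainthm}{Theorem}
  \renewcommand{\themainthm}{\Alph{mainthm}}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lemma}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\DeclarePairedDelimiter\gen{\langle}{\rangle}
\setlist[enumerate,1]{label={(\roman*)}}

\begin{document}

\title{A short proof of nilpotency for Moufang twin trees of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Gr\"uninger, Horn and
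M\"uhlherr that Moufang twin trees of prime order have unipotent horocyclic
groups of nilpotency class at most~2.
\end{abstract}

\section{Introduction}

Twin trees, introduced by Ronan and Tits \cite{RT94}, are the twin buildings
whose Weyl group is infinite dihedral. Kac-Moody groups of rank 2 act on such
objects, and the resulting twin trees satisfy the Moufang condition. There are
many further Moufang twin trees: Tits found uncountably many of valency 3
(see the account in \cite[Section 1]{GHM16}). Any attempt to classify them has
to control the commutators between root groups. These are recorded in the
\emph{unipotent horocyclic group}, which is generated by the root groups of a
twin apartment whose roots all point in one direction.

A twin tree has \emph{order} $q$ if each vertex has $q+1$ neighbours.
Gr\"uninger, Horn and M\"uhlherr \cite{GHM16} showed that the commutator
relations are severely restricted when $q$ is a prime.

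\begin{mainthm}\label{thm:trees}
Let $T$ be a Moufang twin tree whose order is a prime. Then its unipotent
horocyclic group is nilpotent of class at most $2$.
\end{mainthm}

They derive this from Theorem~\ref{thm:main} below, a statement about
\emph{$\ZZ$-systems}. These are certain locally finite $p$-groups $X$ with
generators $x_n$, $n\in\ZZ$, and a shift automorphism $x_n\mapsto x_{n+2}$.
We know of two earlier approaches to that statement. The original one
\cite[Sections 5--9]{GHM16} analyses normal closures of one-sided subgroups,
deduces that $X/X'$ is infinite, and concludes with an argument on modules over
$\FF_p[t^{-1}]$, the idea of which is attributed there to Wilkens. The second
is due to Gl\"ockner and Willis \cite{GW21}, who pass to a locally compact
completion of $X$. They then apply their theorem that locally pro-$p$
contraction groups are nilpotent, which rests on the structure theory of
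contraction groups and on a fixed point theorem for actions of
$\FF_p(\!(t)\!)$. Beaumont \cite{Bea24} has shortened the proof of this fixed
point theorem.

The proof given here occupies Sections \ref{sec:zsys}--\ref{sec:class2} and
starts from the axioms. The only result it quotes is that maximal subgroups of
a finite $p$-group are normal of index $p$. We add two remarks on the argument.

\begin{enumerate}
\item
There are two steps. The first exploits the fact that the subgroup
$\gen{x_0,x_1,\dots}$ is visibly residually finite. This yields
Proposition~\ref{prop:drop}, which shows at one stroke that $X'$ is abelian and
that the normal forms of its non-trivial elements all end at indices of the
same parity. In the second step we show that $X'$ is central by computing one
double commutator in two ways. No normal closures, completions or fixed point
theorems are needed.

\item
Several ingredients come from \cite{GHM16}, and we reprove what we use. These
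are the normal form (Section 4 there), generation by the shifts of an element
of minimal width (Proposition 6.4), and the standard device of bounding finite
$p$-quotients by lifting generators of the abelianization (Lemma 8.5, where it
is applied to $X$ itself). Our second step combines a choice of minimal
distance, as in their Lemma 5.2, with the double commutator from their
Lemma 9.2. What is new is the use of residual finiteness in the first step,
and the observation that this combination gives centrality outright.
\end{enumerate}

\paragraph{Some conventions.}
\begin{itemize}
\item The letter $p$ always denotes a prime; $p=2$ is allowed.
\item We write $g^h:=h^{-1}gh$ and $[g,h]:=g^{-1}g^h$.
\item If $G$ is a group, then $G'$ is its derived subgroup and $G^*$ is its
set of non-trivial elements.
\end{itemize}

\section{Moufang twin trees and root groups}\label{sec:trees}

We record the standard facts that turn Theorem~\ref{thm:trees} into group
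theory, in the coordinates of \cite[Section 2]{GHM16}. Let $T$ be a Moufang
twin tree of order $p$. The roots of a twin apartment are indexed by the pairs
$(n,\epsilon)\in\ZZ\times\{1,-1\}$. The associated root groups
$U_{(n,\epsilon)}$ have order $p$ and form an RGD-system of type $\tilde A_1$
in a group $G$ of automorphisms of $T$ \cite[Proposition 8.22]{AB08}. Write
$U_n:=U_{(n,1)}$. The unipotent horocyclic group of $T$ is
\[ U_{++}:=\gen{U_n\mid n\in\ZZ}. \]
We need two properties of RGD-systems. The first is
\cite[Corollary 8.34]{AB08}, and the second is part of their definition.

\begin{enumerate}[label={(R\arabic*)},leftmargin=*]
\item For $n\leq m$, multiplication is a bijection from
$U_n\times\dots\times U_m$ onto $\gen{U_n,\dots,U_m}$.
\item There are $s_0,s_1\in G$ with
$s_iU_{(n,\epsilon)}s_i^{-1}=U_{(2i-n,-\epsilon)}$ for $i=0,1$ and all
$(n,\epsilon)$.
\end{enumerate}

\section{The main result}

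The following notion and theorem are Definition 3.2 and Theorem 3.4 of
\cite{GHM16}.

\begin{defn}
A group $X$ with a distinguished family of elements $(x_n)_{n\in\ZZ}$ is a
\emph{$\ZZ$-system of order $p$} if
\begin{enumerate}[label={(ZS\arabic*)},leftmargin=*]
\item the elements $x_n$ generate $X$;
\item $|\gen{x_n,\dots,x_m}|=p^{m-n+1}$ whenever $n\leq m$;
\item the assignment $x_n\mapsto x_{n+2}$ extends to an automorphism $t$ of $X$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
If $(X,(x_n)_{n\in\ZZ})$ is a $\ZZ$-system of order $p$, then $X'\leq Z(X)$.
In other words, $X$ is nilpotent of class at most $2$.
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{thm:trees}]
By (R2), conjugation by $s_1s_0$ gives an automorphism $t$ of $U_{++}$ with
$t(U_n)=U_{n+2}$ for all $n$. For $i=0,1$ choose a generator $x_i$ of $U_i$,
and put $x_{2k+i}:=t^k(x_i)$ for $k\in\ZZ$. Then $U_n=\gen{x_n}$ for all $n$.
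So (ZS1) and (ZS3) hold for $X=U_{++}$, and (ZS2) follows from (R1). Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{\texorpdfstring{$\ZZ$}{Z}-systems}\label{sec:zsys}

From now on we fix a $\ZZ$-system $(X,(x_n)_{n\in\ZZ})$ of order $p$, with $t$
as in (ZS3). For $n\in\ZZ$, $m\in\ZZ\cup\{\infty\}$ and $Y\leq X$ put
\[ X_{n,m}:=\gen{x_k\mid n\leq k\leq m},\qquad Y_{n,m}:=Y\cap X_{n,m}. \]
These groups are trivial if $n>m$. By (ZS1) and (ZS2), every element of $X$ has
$p$-power order.

\begin{lemma}\label{lem:basic}
Let $n\leq m$ be integers.
\begin{enumerate}
\item The subgroup $X_{n,m-1}$ is normal of index $p$ in $X_{n,m}$.
\item We have $(X_{n,m})'\leq X_{n+1,m-1}$.
\item Every element of $X_{n,m}$ is uniquely of the form
$x_n^{e_n}\cdots x_m^{e_m}$ with $0\leq e_k<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=m$ is clear, so let $n<m$. Both $X_{n,m-1}$ and $X_{n+1,m}$ have
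index $p$ in the finite $p$-group $X_{n,m}$. Hence they are normal and contain
$(X_{n,m})'$. They are distinct, since together they generate $X_{n,m}$. Their
intersection therefore has index $p^2$, and so it equals its subgroup
$X_{n+1,m-1}$. This proves (i) and (ii). In (iii), existence follows from (i)
by induction on $m$, and uniqueness follows by counting.
\end{proof}

\begin{defn}
By Lemma~\ref{lem:basic}(iii), each $x\in X^*$ has a unique \emph{normal form}
$x=x_n^{e_n}\cdots x_m^{e_m}$ with $n\leq m$, $0\leq e_k<p$ and
$e_n,e_m\neq0$. We write $\n(x):=n$ and $\m(x):=m$. We call $m$ the
\emph{degree} and $m-n+1$ the \emph{width} of $x$.
\end{defn}

Thus $x\in X^*$ lies in $X_{a,b}$ if and only if $a\leq\n(x)$ and
$\m(x)\leq b$. Applying $t$ raises both $\n(x)$ and $\m(x)$ by $2$. As with
polynomials, leading terms can be cancelled:

\begin{lemma}\label{lem:cancel}
Let $Y\leq X$, and suppose that $y\in Y_{n,m}$ has degree $m$. Then
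$Y_{n,m}=Y_{n,m-1}\gen{y}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), the subgroup $Y_{n,m-1}$ is normal of index $1$ or
$p$ in $Y_{n,m}$, and it does not contain $y$.
\end{proof}

\section{Shift-invariant subgroups}\label{sec:shift}

In this section we show that passing to the derived subgroup always removes a
residue class of degrees.

\begin{defn}
For $Y\leq X$ let $D(Y):=\{\m(y)\mid y\in Y^*\}$. We say that $Y$ is
\emph{shift-invariant} if $t(Y)=Y$. In that case $D(Y)$ is a union of residue
classes modulo $2$, and $Y'$ is shift-invariant as well.
\end{defn}

\begin{prop}\label{prop:drop}
If $1\neq Y\leq X$ is shift-invariant, then $D(Y')\subsetneq D(Y)$.
\end{prop}

\begin{proof}
Suppose that $D(Y')=D(Y)$, and put $U:=Y_{0,\infty}$. Each $g\in Y'$ is a
product of finitely many commutators of elements of $Y$, so $t^k(g)\in U'$ for
all large $k$. Applying this to one $g$ for each residue class in $D(Y')$, we
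find $c\geq0$ such that every $m\in D(Y)$ with $m>c$ is the degree of an
element of $U'$. Hence $Y_{0,m}\leq Y_{0,m-1}U'$ for all $m>c$: this follows
from Lemma~\ref{lem:cancel} if $m\in D(Y)$, and it is trivial otherwise. By
induction,
\[ U=FU' \qquad\text{for the finite group } F:=Y_{0,c}. \]
Any finite quotient $P$ of $U$ is a $p$-group, so each maximal subgroup of $P$
contains $P'$. Thus no maximal subgroup contains the image of $F$, which means
that $F$ maps onto $P$. Since every subgroup of finite index contains a normal
subgroup of finite index, \emph{every subgroup of finite index in $U$ has index
at most $|F|$.}

Now $X_{0,\infty}=X_{0,n-1}X_{n,\infty}$ for $n\geq0$, by the normal form. So
all terms of the chain
\[ U=Y_{0,\infty}\geq Y_{1,\infty}\geq Y_{2,\infty}\geq\cdots \]
have finite index in $U$. As these indices are bounded, the chain becomes
stationary. Its intersection is trivial, so $U$ is finite. But for $y\in Y^*$
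the elements $t^k(y)$ are pairwise distinct and lie in $U$ for all large $k$,
a contradiction.
\end{proof}

\begin{cor}\label{cor:metabelian}
If $X'\neq1$, then $D(X')$ is a single residue class modulo $2$, and $X'$ is
abelian.
\end{cor}

\begin{proof}
Proposition~\ref{prop:drop} gives $D(X'')\subsetneq D(X')\subsetneq D(X)=\ZZ$.
There are only two residue classes, so $D(X')$ is one of them and $D(X'')$ is
empty.
\end{proof}

\section{Nilpotency class 2}\label{sec:class2}

In proving Theorem~\ref{thm:main} we may assume that $Y:=X'$ is non-trivial.
Put $D:=D(Y)$ and choose $y\in Y^*$ of minimal width. By
Corollary~\ref{cor:metabelian}, for each $j\in D$ exactly one of the elements
$t^k(y)$, $k\in\ZZ$, has degree $j$. We call it $y_j$, so that
$t(y_j)=y_{j+2}$.

\begin{lemma}\label{lem:between}
The elements $y_j$ have order $p$ and generate $Y$. For all $n\in D$ and
$k\in\ZZ$,
\[ [y_n,x_k]\in\gen{y_j\mid j\in D \text{ lies strictly between $n$ and $k$}}. \]
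\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i) we have $y^p\in Y_{\n(y),\m(y)-1}$, and this group
is trivial by the choice of $y$. Put $w:=\m(y)-\n(y)$, so that $\n(y_j)=j-w$.
We claim that for all integers $a,b$,
\begin{equation}\label{eq:gens}
Y_{a,b}=\gen{y_j\mid j\in D,\ a+w\leq j\leq b}.
\end{equation}
The right-hand side is contained in the left-hand side, and both are trivial
for $b<a$. If $Y_{a,b}\neq Y_{a,b-1}$, then $Y_{a,b}$ contains an element $g$
of degree $b$. In this case $b\in D$, and $b-w\geq\n(g)\geq a$ by the choice of
$y$. Hence $Y_{a,b}=Y_{a,b-1}\gen{y_b}$ by Lemma~\ref{lem:cancel}. So
\eqref{eq:gens} follows by induction on $b$. In particular the $y_j$ generate
$Y$.

Finally let $a:=\min(n-w,k)$ and $b:=\max(n,k)$. Then $y_n,x_k\in X_{a,b}$, so
$[y_n,x_k]\in Y_{a+1,b-1}$ by Lemma~\ref{lem:basic}(ii). Since
$a+w\geq\min(n,k)$, the last assertion follows from \eqref{eq:gens}.
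\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:metabelian} and Lemma~\ref{lem:between}, the group $Y$ is
an $\FF_p$-vector space spanned by the $y_j$. We write it additively. The
conjugation action of $X$ on $Y$ factors through the abelian group $X/Y$.
Therefore the linear maps
\[ \partial_k\colon Y\to Y,\quad v\mapsto[v,x_k]=v^{x_k}-v \qquad(k\in\ZZ) \]
commute with each other. We have to show that they all vanish.

Suppose not, and choose $n\in D$ and $k\in\ZZ$ with $\partial_ky_n\neq0$ such
that $d:=|k-n|$ is minimal. By Lemma~\ref{lem:between} we can write
$\partial_ky_n=\sum_je_jy_j$, where $e_j\in\FF_p$ and $j$ runs over the
elements of $D$ strictly between $n$ and $k$. Let $n+i$ be the index closest to
$n$ with $e_{n+i}\neq0$. Then $i$ is even, $0<|i|<d$, and the sequence
\[ n,\quad n+i,\quad k,\quad k+i \]
is strictly increasing or strictly decreasing.

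Every other index $j$ with $e_j\neq0$ lies strictly between $n+i$ and $k$. For
such $j$ we have $|k+i-j|<d$, so $\partial_{k+i}y_j=0$ by the minimality of
$d$. Consequently
\[ \partial_{k+i}\partial_ky_n
   =e_{n+i}\,\partial_{k+i}y_{n+i}
   =e_{n+i}\,t^{i/2}(\partial_ky_n)\neq0. \]
On the other hand, Lemma~\ref{lem:between} shows that $\partial_{k+i}y_n$ is a
linear combination of elements $y_j$ with $j$ strictly between $n$ and $k+i$.
All these $j$ satisfy $|k-j|<d$, so the minimality of $d$ gives
\[ \partial_k\partial_{k+i}y_n=0. \]
This is impossible, as $\partial_k$ and $\partial_{k+i}$ commute. Hence every
$x_k$ centralizes $Y=X'$, and $X'\leq Z(X)$.
\end{proof}

\end{document}
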